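\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{remark}[defn]{Remark}
\newtheorem{eg}[defn]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{\bf On locally \boldmath{$k$}-stacked manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\medskip
\centerline{\sc Abstract}
\medskip

{\small Let $\KK_k(d)$ be the class of connected $d$-dimensional complexes whose
vertex links are $k$-stacked homology spheres. Bagchi and Datta, and independently
Murai and Nevo, proved that for $d\geq 2k+2$ each $M\in\KK_k(d)$ bounds exactly one
$k$-stacked homology manifold $\overline{M}$, which is given by an explicit formula.
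We prove this from the definition of a simplicial boundary, without duality, exact
sequences or Stanley--Reisner rings. The proof rests on one observation: in a
$k$-stacked manifold with boundary, a chain that fills a cycle of dimension at least
$k$ can be cleared of its superfluous vertices, one at a time.

The same observation gives a direct proof of the companion theorem of Bagchi and
Datta on tightness in dimension $2k+1$, for $k$-stacked as well as $k$-stellated links.}

\medskip
\hrule

\section{Introduction}

All simplicial complexes are finite, and homology is reduced, with coefficients in a
fixed field $\FF$. A homology manifold with boundary is {\em $k$-stacked} if its
interior faces have codimension at most $k$. The class $\KK_k(d)$ consists of the
connected complexes whose vertex links are boundaries of $k$-stacked homology
$d$-balls. The main theorem of Bagchi and Datta \cite[Theorem 2.20]{bd} says that, for
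$d\geq 2k+2$, these balls fit together in exactly one way. Namely, for $M\in\KK_k(d)$,
the complex
\begin{equation}\label{eq-bar}
\overline{M}=\{\alpha\subseteq V(M)\,:\,
\mbox{each subset of $\alpha$ of size at most $k+2$ is a face of $M$}\}
\end{equation}
is the only $k$-stacked homology $(d+1)$-manifold with boundary $M$. Murai and Nevo
found the same result independently \cite[Theorems 4.2 and 4.6]{mn2}.

Both proofs have three stages. One bounds the dimension of the missing faces of a
$k$-stacked ball, deduces that such a ball is determined by its boundary, and then
compares links. The difficulty lies in the first stage. In \cite[Theorem 2.3]{mn} and
\cite[Lemma 2.11]{bd}, and again in \cite{ba}, it is met by completing the ball to a
sphere and applying Alexander duality. In \cite[Sections 2 and 3]{mn2} it is met by
the Dehn--Sommerville relations and an Artinian reduction of the Stanley--Reisner ring.

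Here the first stage is replaced by the formula for the boundary of a cone,
$\partial(x\ast a)=a-x\ast\partial a$. If a chain fills a cycle $z$ and has a vertex
$x$ outside $z$, then its part at $x$ is a cone over a cycle $a$ in the link of $x$.
We replace this cone by a filling of $a$ inside the link, and $x$ disappears
(Lemma \ref{lem-cycle}). A single computation of links (Lemma \ref{lem-link}) then
gives both existence and uniqueness (Theorem \ref{theo-main}). This proof quotes no
other result.

Induction on links and vertex deletions is an old device. It underlies the well-known
description of Leray complexes by their links, proved with Mayer--Vietoris sequences
by Kalai and Meshulam \cite[Proposition 3.1]{km}, and Lemma \ref{lem-cycle} is a
chain-level variant of one half of that description. Fillings of a cycle on its own
vertices are the ``resolutions'' of Adiprasito, Nevo and Samper \cite{ans}. For balls,
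the conclusion of Lemma \ref{lem-cycle} was obtained by duality in \cite{ba}.
Lemma \ref{lem-link} is a shortened form of the link computation in \cite{bd}. Our
contribution is to see that the elementary device does all the topological work.

Bagchi and Datta also showed that an orientable $(k+1)$-neighbourly manifold of
dimension $2k+1$ with $k$-stellated links is tight exactly when it is $k$-stacked, and
exactly when its $k$th Betti number takes a specified value \cite[Theorem 2.24]{bd}.
Their proof passes through the tightness criterion of \cite{bd16} and the enumerative
criterion for stackedness of \cite{mn2}. We derive this theorem from the same two
lemmas (Theorem \ref{theo-tight} and Corollary \ref{cor-stell}). Stackedness and
tightness are compared directly, without counting faces, and Poincar\'e--Lefschetz
duality is needed only for the upper half of the homology. In the generality of
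Theorem \ref{theo-tight}, the implication from stacked to tight is Conjecture A in the
arXiv version of \cite{ba}. See Murai \cite{mu} for an algebraic approach to such
questions; we claim no priority for that statement.

The last section recalls two examples which show that the numbers $2k+2$ and $k+2$ in
the main theorem cannot be lowered.

\section{Cycles and vertex links}

We write $V(X)$ for the vertex set of a complex $X$, $X[W]$ for the subcomplex of faces
contained in $W$, and $\skel_j(X)$ for the subcomplex of faces of dimension at most
$j$. The {\em link} of a face $\alpha$ is
$\lk_X(\alpha)=\{\gamma : \gamma\cap\alpha=\emptyset,\ \gamma\cup\alpha\in X\}$.
The empty set is a face, so chain complexes are augmented. For a chain $c$, $V(c)$ is
the set of vertices of the faces occurring in $c$. Throughout, $k\geq 0$ is an integer.

An $m$-dimensional complex is a {\em homology sphere} if the link of each face $\alpha$
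has the homology of $S^{m-\#\alpha}$. A {\em closed homology $m$-manifold} is a complex
whose vertex links are homology $(m-1)$-spheres. A pure $m$-dimensional complex $N$ is
a {\em homology manifold with boundary} if the link of each non-empty face $\alpha$
either is acyclic or has the homology of $S^{m-\#\alpha}$, and the faces of the first
kind form, with $\emptyset$, a closed homology $(m-1)$-manifold $\partial N$. It is a
{\em homology ball} if, in addition, $N$ is acyclic and $\partial N$ is a homology
sphere.

\begin{defn}
{\rm A homology $m$-manifold $N$ with boundary is {\em $k$-stacked} if all its faces of
dimension at most $m-k-1$ lie in $\partial N$. A closed homology manifold is
{\em $k$-stacked} if it is the boundary of such an $N$. The class $\KK_k(d)$ consists
of the connected complexes in which every vertex link is the boundary of a $k$-stacked
homology $d$-ball. The class $\overline{\KK}_k(d+1)$ consists of the connected
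complexes in which every vertex link is a $k$-stacked homology $d$-ball.}
\end{defn}

A face $\alpha$ of $\lk_N(x)$ has the same link and the same codimension there as
$\alpha\cup\{x\}$ has in $N$. So the definitions can be read vertex by vertex:
\begin{itemize}
\item[(L)] For $m>k$, a complex $N$ is a $k$-stacked homology $m$-manifold with
boundary if and only if all its vertex links are $k$-stacked homology $(m-1)$-balls.
In that case every vertex $x$ lies in $\partial N$, and
$\lk_{\partial N}(x)=\partial\lk_N(x)$.
\end{itemize}

\begin{lemma}\label{lem-cycle}
Let $N$ be a $k$-stacked homology manifold with boundary, and let $j\geq k$. If a
$j$-cycle $z$ bounds in $N$, then it bounds in $N[V(z)]$.
\end{lemma}

\noindent {\bf Proof.} We use induction on $\dim N$. If $\dim N\leq k$, there are no
$(j+1)$-faces and $z=0$. Otherwise choose a chain $c$ with $\partial c=z$ and with as
few vertices as possible. Suppose that $c$ has a vertex $x\notin V(z)$. Write
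$c=x\ast a+b$, where $a$ is a $j$-chain of $\lk_N(x)$ and $b$ avoids $x$. Then
$$
z=a+\partial b-x\ast\partial a,
$$
and $\partial a=0$ because $z$ avoids $x$. By (L), $\lk_N(x)$ is a $k$-stacked homology
ball of smaller dimension. It is acyclic, so $a$ bounds in it, and by induction
$a=\partial e$ with $V(e)\subseteq V(a)$. Now $z=\partial(e+b)$ and
$V(e+b)\subseteq V(c)\setminus\{x\}$, against the choice of $c$. \hfill $\Box$

\begin{cor}\label{cor-missing}
Let $B$ be a $k$-stacked homology ball. Every set that is not a face of $B$ contains a
non-face of size at most $k+1$.
\end{cor}

\noindent {\bf Proof.} Suppose that a minimal non-face $\gamma$ has size at least
$k+2$. The boundary of the simplex $\gamma$ is a non-zero cycle of $B$ of dimension
$\#\gamma-2\geq k$. It bounds in $B$, hence in $B[\gamma]$. But $B[\gamma]$ has no face
of dimension $\#\gamma-1$. \hfill $\Box$

\begin{lemma}\label{lem-link}
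Let $d\geq k$ and $M\in\KK_k(d)$. For each vertex $x$, let $B_x$ be any $k$-stacked
homology $d$-ball with boundary $\lk_M(x)$. Suppose that
\begin{equation}\label{eq-star}
\skel_k(B_x)\subseteq\lk_M(x)\quad\mbox{and}\quad\skel_{k+1}(B_x)\subseteq M
\quad\mbox{for all } x.
\end{equation}
Then $\lk_{\overline{M}}(x)=B_x$ for all $x$. Consequently $\overline{M}$ is a
$k$-stacked homology $(d+1)$-manifold with boundary $M$.
\end{lemma}

\noindent {\bf Proof.} Let $\alpha\subseteq V(M)\setminus\{x\}$. If $\alpha\in B_x$,
consider a subset of $\alpha\cup\{x\}$ of size at most $k+2$. It lies in $M$, by the
first inclusion in (\ref{eq-star}) if it contains $x$ and by the second if it does
not. So $\alpha\cup\{x\}\in\overline{M}$. If $\alpha\notin B_x$, then Corollary
\ref{cor-missing} gives $\gamma\subseteq\alpha$ of size at most $k+1$ with
$\gamma\notin B_x\supseteq\lk_M(x)$. Thus $\gamma\cup\{x\}\notin M$, and so
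$\alpha\cup\{x\}\notin\overline{M}$. This proves the first assertion. By (L),
$\overline{M}$ is a $k$-stacked homology manifold whose boundary has the same vertices
and the same vertex links as $M$, and therefore equals $M$. \hfill $\Box$

\bigskip

We can now prove the main theorem of \cite{bd}, together with the bijection stated
there in Remark 2.21.

\begin{theo}\label{theo-main}
Let $d\geq 2k+2$ and $M\in\KK_k(d)$. Then $\overline{M}$ is the only homology
$(d+1)$-manifold $N$ with $\partial N=M$ and $\skel_{d-k}(N)=\skel_{d-k}(M)$. The maps
$M\mapsto\overline{M}$ and $N\mapsto\partial N$ are mutually inverse bijections between
$\KK_k(d)$ and $\overline{\KK}_k(d+1)$.
\end{theo}

\noindent {\bf Proof.} The two conditions on $N$ say that $N$ is $k$-stacked with
boundary $M$. Since $k+1\leq d-k-1$, every choice of the balls $B_x$ satisfies
$\skel_{k+1}(B_x)\subseteq\lk_M(x)$, and hence (\ref{eq-star}). By Lemma
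\ref{lem-link}, $\overline{M}$ meets the conditions and lies in
$\overline{\KK}_k(d+1)$. If $N$ also meets them, (L) allows the choice $B_x=\lk_N(x)$.
Then $N$ and $\overline{M}$ have the same vertices and vertex links, so
$N=\overline{M}$.

Finally, if $N\in\overline{\KK}_k(d+1)$, then $N$ is $k$-stacked by (L). Its boundary
contains all its edges, so is connected, and lies in $\KK_k(d)$ by (L). Uniqueness
gives $N=\overline{\partial N}$. \hfill $\Box$

\bigskip

The rest of this section concerns the dimension $d=2k+1$, where the second inclusion
in (\ref{eq-star}) may fail. A connected complex $X$ is {\em $\FF$-tight} if it
satisfies, for every $j\geq 0$, the condition
\begin{itemize}
\item[$(T_j)$] $H_j(X[W])\to H_j(X)$ is injective for every $W\subseteq V(X)$.
\end{itemize}
It is {\em $l$-neighbourly} if every set of at most $l$ vertices is a face. We write
$\beta_j(X)=\dim H_j(X)$.

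We use Poincar\'e--Lefschetz duality in the following form. Let $M$ be an
$\FF$-orientable closed homology $d$-manifold, $V(M)=W\sqcup W'$ and $p\geq 1$. Then
the map $H_p(M)\to H_p(M,M[W])$ is isomorphic to the restriction map
$H^{d-p}(M)\to H^{d-p}(M[W'])$ in unreduced cohomology. This is the dual block
isomorphism \cite[Chapter 8]{mk} with coefficients in $\FF$, combined with the
deformation retraction of $|M|\setminus|M[W]|$ onto $|M[W']|$. Its use to halve the
range of degrees is standard in the theory of tightness \cite{ku}. The averaging over
vertex orders in the last step below is the idea behind the mu-vector of \cite{bd16}.

\begin{theo}\label{theo-tight}
Let $M\in\KK_k(2k+1)$ be $\FF$-orientable and $(k+1)$-neighbourly, with $n$ vertices.
The following are equivalent:
\begin{enumerate}
\item[$(i)$] $M$ is $\FF$-tight;
\item[$(ii)$] $M$ is $k$-stacked;
\item[$(iii)$] $\beta_k(M)=\binom{n-k-3}{k+1}\big/\binom{2k+3}{k+1}$.
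\end{enumerate}
\end{theo}

\noindent {\bf Proof.} We show that each statement is equivalent to $(T_k)$. Put
$L_x=\lk_M(x)$, and choose $k$-stacked homology $(2k+1)$-balls $B_x$ with
$\partial B_x=L_x$. Note that $B_x$ and $L_x$ have the same $k$-skeleton.

\smallskip

\noindent $(i)\Leftrightarrow(T_k)$: We check that $(T_j)$ always holds for $j\neq k$.
Each induced subcomplex of $M$ is $(k+1)$-neighbourly, so it has no homology in the
degrees $0\leq j<k$. For $k<j\leq 2k$, the same fact shows that
$H^{2k-j}(M)\to H^{2k-j}(M[W'])$ is onto. By duality, $H_{j+1}(M)\to H_{j+1}(M,M[W])$
is onto, and the exact sequence of the pair gives $(T_j)$. For $j>2k$ there are no
non-zero $j$-boundaries.

\smallskip

\noindent $(ii)\Rightarrow(T_k)$: Let $M=\partial N$ with $N$ $k$-stacked. If a
$k$-cycle of $M[W]$ bounds in $M$, then it bounds in $N[W]$ by Lemma \ref{lem-cycle}.
All $(k+1)$-faces of $N$ lie in $M$, so it bounds in $M[W]$.

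\smallskip

\noindent $(T_k)\Rightarrow(ii)$: Let $\alpha$ be a $(k+1)$-face of $B_x$. Its boundary
is a $k$-cycle of $L_x$, so it bounds in the cone $x\ast L_x\subseteq M$. By $(T_k)$ it
bounds in $M[\alpha]$, which forces $\alpha\in M$. Hence (\ref{eq-star}) holds and
Lemma \ref{lem-link} applies.

\smallskip

\noindent $(iii)\Leftrightarrow(T_k)$: Order the vertices, and let $W_x$ be the set of
those before $x$. If $x$ is not the first vertex, there is a Mayer--Vietoris sequence
$$
H_k(M[W_x])\to H_k(M[W_x\cup\{x\}])\to H_{k-1}(L_x[W_x])\to H_{k-1}(M[W_x])=0.
$$
Let $\mu$ be the sum of $\beta_{k-1}(L_x[W_x])$ over these $x$. Then
$\beta_k(M)\leq\mu$, with equality exactly when all the left-hand maps are injective.
Every set of vertices is an initial segment of some order. So $(T_k)$ holds if and only
if $\beta_k(M)$ equals the mean $\overline{\mu}$ of $\mu$ over all orders. It remains
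to compute $\overline{\mu}$.

For $W_x\neq\emptyset$, the complex $B_x[W_x]$ has no homology in degrees at least $k$,
by Lemma \ref{lem-cycle}, and none in degrees below $k-1$, by neighbourliness. Taking
its Euler characteristic, we get
$$
\beta_{k-1}(L_x[W_x])=\beta_{k-1}(B_x[W_x])=(-1)^k\sum_{\alpha\in B_x[W_x]}(-1)^{\#\alpha}.
$$
For the first vertex, the sum on the right is $1$. A given $\alpha\in B_x$ precedes $x$
in a fraction $1/(\#\alpha+1)$ of all orders. Therefore
$$
\overline{\mu}=(-1)^{k+1}P(1),\qquad\mbox{where}\quad
P(t)=1+\sum_x\sum_{\alpha\in B_x}\frac{(-t)^{\#\alpha+1}}{\#\alpha+1}.
$$
The polynomial $P$ has degree at most $2k+3$. For $1\leq i\leq k+1$, neighbourliness
gives $(-1)^i\frac{n}{i}\binom{n-1}{i-1}=(-1)^i\binom{n}{i}$ as the coefficient of
$t^i$, so $P(t)\equiv(1-t)^n$ modulo $t^{k+2}$. Also, writing $-t=(1-t)-1$,
$$
-P'(t)=\sum_x\sum_{\alpha\in B_x}(-t)^{\#\alpha}
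=\sum_x\sum_{\gamma\in B_x}(1-t)^{\#\gamma}\sum_{\delta\in\lk_{B_x}(\gamma)}(-1)^{\#\delta}.
$$
If $\#\gamma\leq k+1$, then $\gamma\in\partial B_x$, its link is acyclic, and the
innermost sum is zero. Hence $(1-t)^{k+2}$ divides $P'(t)$, and
$P(t)=P(1)+(1-t)^{k+3}Q(t)$ with $\deg Q\leq k$. Divide by $(1-t)^{k+3}$ and compare
the coefficients of $t^{k+1}$ in the resulting power series:
$$
(-1)^{k+1}\binom{n-k-3}{k+1}=P(1)\binom{2k+3}{k+1}.
$$
Thus $\overline{\mu}$ is the number in $(iii)$. \hfill $\Box$

\bigskip

In \cite{bd} this theorem is stated for stellated links. Let $\langle\alpha\rangle$ be
the complex of all subsets of $\alpha$, and $\partial\langle\alpha\rangle$ that of its
proper subsets. A {\em bistellar move} of index $\dim\beta$ on an $m$-sphere $S$
replaces a subcomplex $\langle\alpha\rangle\ast\partial\langle\beta\rangle$ by
$\partial\langle\alpha\rangle\ast\langle\beta\rangle$, where $\alpha,\beta$ are
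disjoint and non-empty, $\dim\alpha+\dim\beta=m$ and $\beta\notin S$. A sphere is
{\em $k$-stellated} if moves of index less than $k$ lead to it from the boundary of a
simplex. The class $\WW_k(d)$ consists of the connected complexes whose vertex links
are $k$-stellated $(d-1)$-spheres. For completeness we include the argument of
\cite[Theorem 2.9]{bd}.

\begin{cor}\label{cor-stell}
A $k$-stellated sphere of dimension $m\geq 2k-1$ bounds a $k$-stacked combinatorial
ball. Hence Theorem $\ref{theo-tight}$ holds with $\WW_k(2k+1)$ in place of
$\KK_k(2k+1)$.
\end{cor}

\noindent {\bf Proof.} The claim holds for the boundary of a simplex. Suppose that $S$
bounds a $k$-stacked combinatorial ball $B$, and that $S'$ comes from $S$ by a move
with $\dim\beta\leq k-1\leq m-k$. As $\beta\notin S$, we have $\beta\notin B$. So the
simplex $\langle\alpha\cup\beta\rangle$ meets $B$ exactly in the $m$-ball
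$\langle\alpha\rangle\ast\partial\langle\beta\rangle\subseteq S$, and their union is a
combinatorial ball with boundary $S'$. Each new interior face contains $\alpha$, and
$\dim\alpha\geq m-k+1$. Thus the union is $k$-stacked. \hfill $\Box$

\begin{remark}
{\rm In \cite{bd}, each homology ball may come with its own field. This adds no
generality. By universal coefficients, a homology ball over any field is a rational
homology ball with the same boundary, so Theorem \ref{theo-main} can be applied with
$\FF=\mathbb{Q}$. Also, Corollary \ref{cor-missing} shows that a $k$-stacked ball of
dimension at least $2k+1$ is determined by the $k$-skeleton of its boundary, whatever
the field. So a $k$-stacked manifold bounded by $M\in\WW_k(2k+1)$ has the balls of
Corollary \ref{cor-stell} as its vertex links, and is a homology manifold over every
field.}
\end{remark}

\section{Examples and counterexamples}

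Both examples below appear in \cite{mn2}.

\begin{eg}[The bound on the dimension]
{\rm Let $\alpha$ and $\beta$ be disjoint sets of size $k+2$, and let
$M=\partial\langle\alpha\rangle\ast\partial\langle\beta\rangle$. This is a
$(k+1)$-neighbourly sphere of dimension $2k+1$. The link of $x\in\alpha$ bounds the
ball $B_x=\partial\langle\alpha\setminus\{x\}\rangle\ast\langle\beta\rangle$, which is
$k$-stacked because its interior faces contain $\beta$. By symmetry,
$M\in\KK_k(2k+1)$. However, $\beta\in B_x\setminus M$, so (\ref{eq-star}) fails. The
number in Theorem \ref{theo-tight}\,$(iii)$ is $1/\binom{2k+3}{k+1}$, which is not an
integer, so $M$ is not $k$-stacked. Thus Theorem \ref{theo-main} is false for
$d=2k+1$.}
\end{eg}

\begin{eg}[The size of the test sets]
{\rm Let $d\geq 4$, and let $N$ be K\"uhnel's complex, whose facets are the sets of
$d+2$ consecutive residues modulo $2d+3$. It is a $1$-stacked $2$-neighbourly manifold
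with boundary. If $k+2$ were replaced by $k+1$ in (\ref{eq-bar}), then for $k=1$ and
$M=\partial N$ the formula would give the full simplex on $2d+3$ vertices, and not
$N$. The set $\{1,d+2,2d+3\}$ is a minimal non-face of $N$, so Corollary
\ref{cor-missing} does not extend from balls to manifolds. By Lemma \ref{lem-cycle},
the boundary of this triangle represents a non-zero class in $H_1(N)$.}
\end{eg}

\end{document}
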